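# Lifting of Anderson t-motives: uniformizability and complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** An abelian variety over a finite field can be lifted to characteristic 0, and up to isogeny it has a lift with complex multiplication (CM). For t-motives there is an additional difficulty: a t-motive of generic characteristic need not be uniformizable. We solve the lifting problem in all ranks and dimensions. Every abelian t-motive over a finite field $k$ has a uniformizable lift defined over $k(\theta)$. Every such t-motive with CM is isogenous over $k$ to one having a CM lift. In contrast with abelian varieties and Drinfeld modules, the two properties cannot always be achieved together, and we give the exact criterion. We also show that uniformizable t-motives are Zariski dense among all abelian t-motives. Method of the proof: an affine change of the variable $t$ in a basis reduced at infinity, followed by successive approximations, and a comparison of the reductions of a divisor at a finite and at the infinite place.

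## 0. Introduction.

Many facts on abelian varieties over finite fields are proved by lifting them to $\mathbb C$, where they are described by lattices. The basic results are the following.

**Theorem 0.1** ([NO], [T], [CCO]). Every abelian variety over $\bar{\mathbb F}_p$ lifts to characteristic 0. Every abelian variety over a finite field $k$ is isogenous over $k$ to one which has a CM lift over a local domain with residue field $k$.

Let $K=\mathbb F_q(\theta)$, let $\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/\theta))$, and let $\bar K$ be the algebraic closure of $K$ in $\mathbb C_\infty$. For t-motives of dimension $n=1$, i.e. for Drinfeld modules, the analog of 0.1 is known. It is enough to lift the coefficients of the defining equation, the lift is uniformizable by [Dr], and we have

**Theorem 0.2** ([CP]). Every Drinfeld module over a finite field $k$ is isogenous over $k$ to one which has a CM lift.

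For $n>1$ there are two obstacles. First, the rank $r$ depends on degeneracies of the matrix coefficients of the defining equation, so an arbitrary lift of these coefficients can change it. Second, a lift need not be described by a lattice:

**Theorem 0.3** ([A], 2.2; [BH]). There exist non-uniformizable abelian t-motives over $\mathbb C_\infty$. In an analytic family, uniformizability is an open condition.

Theorem 0.3 does not tell us whether this open set meets a given component of the moduli. So we have

**Problem 0.4.** Let $M$ be an abelian t-motive over a finite field. Does it have a uniformizable lift? Does it have a CM lift up to isogeny? Can the CM lift be chosen uniformizable?

Isogeny classes and endomorphism algebras over finite fields are studied in [BoH] and [R], and CM t-motives of generic characteristic in [BCPW]. We know of no answer to 0.4 for $n>1$ in the literature.

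Let us formulate the answer; the definitions are in Section 1. Let $k=\mathbb F_{q^f}$, let $\zeta\in k$ be the characteristic point of $M$, and let $\mathfrak p\in\mathbb F_q[t]$ be the minimal polynomial of $\zeta$. We put $Q=\mathbb F_q(t)$, $\pi=\tau^f\in\operatorname{End}(M)$ and $F=Q[\pi]$. We call $k$ *large for $M$* if $Q[\pi^m]=F$ for all $m\ge1$. This holds after a finite extension of $k$, and then $F$ is a product of fields and $M$ has CM (see 1.5).

In this case, for a place $y$ of a factor of $F$, let $d_y$ be the rank of $M\otimes k(t)$ over this factor tensored with $k$, and put
$$\delta(y)=d_y\,\deg(y)\,\operatorname{ord}_y(\pi)/f.\tag{0.5}$$
For a homomorphism of $\mathbb F_q$-algebras $\xi:F\to\bar K$ with $\xi(t)=\theta$ and a place $w$ of $\bar K$, we denote by $w(\xi)$ the induced place of $F$. The inclusion $\bar K\subset\mathbb C_\infty$ defines the place $\infty$.

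**Theorem 0.6.** Let $M$ be an abelian t-motive of rank $r$ and dimension $n$ over a finite field $k$.

(1) *Uniformizable lifts.* There is an abelian t-motive $\tilde M$ over $k[\theta,(1+\theta-\zeta)^{-1}]$ whose fibre at $\theta=\zeta$ is $M$ and which is uniformizable for every $\mathbb F_q$-embedding $k\subset\mathbb C_\infty$. Its nilpotent operator $N$ has the same Jordan type as that of $M$. If $M$ is pure, then so is the geometric generic fibre of $\tilde M$.

(2) *CM lifts.* If $M$ has CM by an algebra $E$, then $M$ is isogenous over $k$ to a t-motive which has a lift with CM by $E$.

(3) *Uniformizable CM lifts.* Let $k$ be large for $M$. Some t-motive isogenous to $M$ over a finite extension of $k$ has a uniformizable CM lift if and only if there are a place $v$ of $\bar K$ above $\mathfrak p(\theta)$ and homomorphisms $\xi_1,\dots,\xi_n$ as above, not necessarily distinct, such that for all $y$
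$$\delta(y)=\#\{i: v(\xi_i)=y\}-\#\{i:\infty(\xi_i)=y\}.\tag{0.7}$$

(4) Condition (0.7) holds if $M$ is pure and $\gcd(r,n)=1$. For every $q$ it fails for a pure $M$ with $r=4$, $n=2$, $N=0$.

The proof of (1) also gives the following complement to 0.3.

**Theorem 0.8.** Every abelian t-motive over $\mathbb C_\infty$ belongs to an irreducible algebraic family of abelian t-motives of the same rank and dimension in which the uniformizable members are Zariski dense. If it is pure, all members can be taken pure.

**Method of the proof.** Let $\Phi(t)$ be the matrix of $\tau$ in a $k[t]$-basis. We choose the basis so that the property of being abelian is expressed by inequalities for the degrees of the entries of $\Phi^{-1}$. These inequalities survive any affine substitution in $t$. We use a substitution which is the identity at $\theta=\zeta$ and which contracts the disc $|t|\le1$ to a small disc at the infinite place. The new matrix is almost constant on $|t|\le 1$, so the equation expressing uniformizability can be solved by successive approximations. This is Section 2.

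In Section 3 we attach a divisor to a t-motive with an action of $F$. Its reduction at $v$ determines $\delta$, while for a uniformizable t-motive its reduction at $\infty$ contributes zero. This gives (0.7). The CM lifts are constructed in Section 4 from line bundles and the Lang isogeny, following Drinfeld's construction of shtukas of rank one ([G], Chapters 6 and 7).

**0.9. Further research.** We treat only the coefficient ring $\mathbb F_q[t]$. The proofs of 0.6(1) and 0.8 use automorphisms of the affine line, and we do not know whether these statements hold for $A$-motives on other curves.

## 1. Definitions.

Let $R$ be a domain containing $\mathbb F_q$, with a marked element $\theta_R$. For a finite field this element is $\zeta$, and for $\mathbb C_\infty$ it is $\theta$. If $X$ is a series in $t$, or a matrix of such series, then $X^{(j)}$ is obtained by raising all coefficients to the power $q^j$.

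**Definition 1.1.** A *t-motive* over $R$ of rank $r\ge1$ and dimension $n$ is a free $R[t]$-module $M$, with a basis $e=(e_1,\dots,e_r)^{\mathrm t}$, together with a map $\tau$ given by
$$\tau(me)=m^{(1)}\Phi e,\qquad \Phi\in M_r(R[t]),\quad \det\Phi\in R^\times(t-\theta_R)^n.$$
Here $m\in R[t]^r$ is a row. The operator $N$ is the action of $t-\theta_R$ on $R[t]^r/R[t]^r\Phi$.

The t-motive is *abelian* if it is free of finite rank over $R\{\tau\}$. In this case the matrix of $t$ in an $R\{\tau\}$-basis defines an abelian t-module on $\mathbb G_{a,R}^n$.

Over a perfect field $L$ we put $M(t)=M\otimes L(t)$ and $M_\infty=M\otimes L((1/t))$. The map $\tau$ is bijective on both. We call $M$ *pure* if $\tau^a\Lambda=t^b\Lambda$ for some $L[[1/t]]$-lattice $\Lambda\subset M_\infty$ and some $a,b>0$. Then $b/a=n/r$.

**1.2.** Let $O$ be the valuation ring of $\mathbb C_\infty$; its residue field is $\bar{\mathbb F}_q$. Let $\mathbb T$ be the ring of series convergent on $|t|\le1$. An abelian t-motive over $\mathbb C_\infty$ is *uniformizable* if the exponential of its t-module is surjective. By [A], Theorem 4 (see also [G], 5.9.14), this is equivalent to the existence of
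$$\Psi\in GL_r(\mathbb T)\quad\text{with}\quad \Psi^{(1)}=\Phi\Psi.\tag{1.2.1}$$
Equivalently, $M\otimes\mathbb T$ has a $\tau$-fixed basis, namely $\Psi^{-1}e$.

**1.3.** We put $\operatorname{End}^0(M)=\operatorname{End}(M)\otimes_{\mathbb F_q[t]}Q$. We say that $M$ has *CM by* $E$ if $E\subset\operatorname{End}^0(M)$ is a product of fields and $\dim_QE=r$.

Let $L\subset\bar{\mathbb F}_q$. Then $L(t)=Q\otimes L$, so $\operatorname{End}^0(M)$ is the algebra of all endomorphisms of $M(t)$ commuting with $\tau$. Two t-motives over $L$ are *isogenous* if their modules $M(t)$ are isomorphic compatibly with $\tau$.

Fixed vectors of a $q$-semilinear map which are independent over $\mathbb F_q$ are independent over $L$. Hence, in the CM case, $E\otimes L$ acts faithfully on $M(t)$. Comparing dimensions, we see that $M(t)$ is free of rank 1 over $E\otimes L$.

**Definition 1.4.** A *lift* of a t-motive $M$ over a finite field $k$ is a t-motive $\tilde M$ over a local domain $R$ with residue field $k$ such that:

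(a) $\theta_R$ is transcendental over $\mathbb F_q$ and reduces to $\zeta$;

(b) $\tilde M\otimes k\cong M$;

(c) the geometric generic fibre of $\tilde M$ is abelian.

It is a *CM lift* if this fibre has CM. It is *uniformizable* if it becomes uniformizable under some $\mathbb F_q$-embedding $R\to\mathbb C_\infty$ sending $\theta_R$ to $\theta$.

**1.5.** Let $k=\mathbb F_{q^f}$. An extension of $k$ of degree $m$ replaces $\pi$ by $\pi^m$. Choosing $m$ so that $\dim Q[\pi^m]$ is minimal, we make $k$ large for $M$. Then $F$ is étale over $Q$, because $Q[\pi^{q^a}]$ is étale for large $a$.

Conjugation by $\tau$ is a semilinear automorphism of the centralizer of $\pi$ in $\operatorname{End}_{k(t)}M(t)$, and its $f$-th power is trivial. Galois descent gives
$$\operatorname{End}^0(M)\otimes k=\operatorname{End}_{F\otimes k}M(t).$$
So $\operatorname{End}^0(M)$ is a product of central simple algebras over the factors of $F$, whose degrees are the numbers $d_y$ of (0.5). In particular $M$ has CM. For pure motives, compare [BoH].

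## 2. From a t-motive over a finite field to a uniformizable t-motive.

We call a basis $e$ *adapted* if there are real numbers $w_1,\dots,w_r$ and $\varepsilon>0$ such that
$$\deg(\Phi^{-1})_{ij}\le w_i-w_j-\varepsilon\quad\text{for all }i,j.\tag{2.1}$$
Here $\deg$ is the degree in $t$ on $R((1/t))$. For a row $m$ we put $w(m)=\max_i(\deg m_i+w_i)$. Then (2.1) says that $w(m\Phi^{-1})\le w(m)-\varepsilon$.

**Lemma 2.2.** Let $R$ be a field or a principal ideal domain. A t-motive over $R$ having an adapted basis is abelian.

**Proof.** Let $W$ be the set of $x\in R[t]^r$ such that all entries of $x\Phi^{-1}$ have negative degree. Taking the polynomial part of $m\Phi^{-1}$, we get
$$R[t]^r=W\oplus R[t]^r\Phi.$$
So $W$ is a projective $R$-module isomorphic to the cokernel of $\Phi$. This cokernel is killed by $(t-\theta_R)^n$, so it is finitely generated over $R$. Hence $W$ is free, with a basis $x_1,\dots,x_n$.

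Base change by the $j$-th power of Frobenius gives $R[t]^r=W_j\oplus R[t]^r\Phi^{(j)}$, where $W_j$ has the basis $x_i^{(j)}$. Put $\Phi_0=1$ and $\Phi_j=\Phi^{(j-1)}\cdots\Phi^{(1)}\Phi$. Then $\tau^j(x_ie)=x_i^{(j)}\Phi_je$ and
$$R[t]^r\Phi_j=W_j\Phi_j\oplus R[t]^r\Phi_{j+1}.$$
Therefore the elements $\tau^j(x_ie)$, $j\ge 0$, are independent over $R$.

Given $m_0\in R[t]^r$, let $m_{j+1}$ be the polynomial part of $m_j(\Phi^{(j)})^{-1}$. Then
$$m_j-m_{j+1}\Phi^{(j)}\in W_j,\qquad w(m_{j+1})\le w(m_j)-\varepsilon.$$
A non-zero polynomial row has $w\ge\min_i w_i$, so $m_j=0$ for large $j$. Hence the elements $\tau^j(x_ie)$ span $M$. $\square$

**Lemma 2.3.** For a t-motive $M$ over a perfect field $L$ the following are equivalent:

(a) $M$ is abelian;

(b) the operator norm of $\tau^{-j}$ on $M_\infty$ tends to 0;

(c) $M$ has an adapted basis.

Moreover, $M$ is pure if and only if it has a basis satisfying (2.1) with $\varepsilon=n/r>0$ and
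$$\deg\Phi_{ij}\le w_i-w_j+n/r.\tag{2.3.1}$$

The equivalence of (a) and (b) is Taelman's criterion [Ta]. The choice of the basis is the usual reduction of polynomial lattices, as in [Le]. A different normal form for pure t-modules is given in [CM].

**Proof.** We use the absolute value $q^{\deg}$ on $L((1/t))$.

(a) $\Rightarrow$ (b). We may assume that $L$ is algebraically closed. By the Dieudonné–Manin theorem ([Lau], Appendix B), $M_\infty$ is a direct sum of $\tau$-stable subspaces $V$, each having a lattice $\Lambda$ with $\tau^a\Lambda=t^b\Lambda$, $a>0$, $b\in\mathbb Z$.

Suppose that $b\le0$ for some $V$. The module $M$ is spanned over $L$ by the elements $\tau^jx$, where $j\geq 0$ and $x$ runs over a finite set. So its projection to $V$ is bounded. This projection is stable under $t$ and spans $V$, hence $V=0$. Thus $b>0$ for all non-zero summands, which gives (b).

(b) $\Rightarrow$ (c). By submultiplicativity, the norm of $\tau^{-j}$ is $O(q^{-\varepsilon j})$ for some $\varepsilon>0$. We replace a given norm $\|m\|$ by $\sup_{j\ge0}q^{\varepsilon j}\|\tau^{-j}m\|$. Then
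$$\|\tau^{-1}m\|\le q^{-\varepsilon}\|m\|.\tag{2.3.2}$$
The norms of non-zero elements of $M$ are bounded below and lie in at most $r$ cosets of $q^{\mathbb Z}$. So there is an $L[t]$-basis $e$ with minimal $\prod\|e_i\|$.

This basis is orthogonal. Otherwise there is a sum $\sum c_jt^{a_j}e_j$ over a non-empty set of indices, with $c_j\in L^\times$, whose terms all have the same norm and whose own norm is smaller. Choose $i$ with minimal $a_i$ and replace $e_i$ by $\sum c_jt^{a_j-a_i}e_j$. We get a basis with a smaller product, a contradiction.

Now put $\|e_i\|=q^{w_i}$. Applying (2.3.2) to $e_i$ gives (2.1).

(c) $\Rightarrow$ (a) is Lemma 2.2.

If $M$ is pure, we start from the norm defined by $\Lambda$ and replace it by $\max_{0\le j<a}q^{-jn/r}\|\tau^jm\|$. Then $\|\tau m\|=q^{n/r}\|m\|$, and an orthogonal basis satisfies both inequalities. Conversely, these inequalities show that $\tau$ increases $w$ by exactly $n/r$. So $\Lambda=\{w\le0\}$ satisfies $\tau^r\Lambda=t^n\Lambda$. $\square$

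The next lemma is the standard infinite product argument; compare [BH].

**Lemma 2.4.** Let $\Phi\in M_r(O[t])$ have reduction $\bar\Phi=U^{(1)}U^{-1}$, where $U\in GL_r(\bar{\mathbb F}_q[t])$. Then (1.2.1) has a solution. This applies whenever $\bar\Phi\in GL_r(\bar{\mathbb F}_q)$.

**Proof.** The matrix $\Gamma=U^{-1}\Phi^{-1}U^{(1)}$ belongs to $GL_r(\mathbb T)$, and the Gauss norm $\rho$ of $\Gamma-1$ is less than 1. The norm of $\Gamma^{(j)}-1$ is $\rho^{q^j}$. So the product
$$\Psi=U\,\Gamma\,\Gamma^{(1)}\Gamma^{(2)}\cdots$$
converges in $GL_r(\mathbb T)$. Since $\Phi U\Gamma=U^{(1)}$, we have $\Phi\Psi=\Psi^{(1)}$. The last assertion is Lang's theorem. $\square$

**2.5. Proof of 0.6(1).** Choose an adapted basis of $M$; if $M$ is pure, choose it as in the last assertion of 2.3. Write the matrix of $\tau$ as $P(t-\zeta)$, where $P\in M_r(k[u])$ and $\det P\in k^\times u^n$. We put
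$$c=\frac1{1+\theta-\zeta},\qquad R=k[\theta,c],\qquad \Phi=P\big(c(t-\theta)\big).\tag{2.5.1}$$
Since $c\in R^\times$, the matrix $\Phi$ defines a t-motive $\tilde M$ over $R$ of rank $r$ and dimension $n$. Its fibre at $\theta=\zeta$ is $M$.

The substitution does not change the degrees of the entries of $P$ and $P^{-1}$. Hence $\tilde M$ is abelian by 2.2, and its geometric fibres are pure if $M$ is. The substitution also carries the Smith form of $P$ to a Smith form of $\Phi$, so it preserves the Jordan type of $N$.

Finally, in $\mathbb C_\infty$ we have $|c|<1$ and
$$c(t-\theta)=-1+c(t+1-\zeta).$$
So $\bar\Phi=P(-1)\in GL_r(k)$, and Lemma 2.4 shows that $\tilde M$ is uniformizable. $\square$

**Remark 2.6.** We can instead define $c$ by $\theta=\zeta+c+c^{-1}-2$. Then $R=k[c,c^{-1}]$ is the integral closure of $k[\theta]$ in a quadratic extension. The fibre at $c=1$ is $M$, and at the infinite place with $|c|<1$ we again have $c(t-\theta)\equiv-1$. So $M$ also has a uniformizable lift with good reduction at every finite place.

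**2.7. Proof of 0.8.** Write the matrix of $\tau$ in an adapted basis as $P(t-\theta)$. Consider all matrices $P'(u)$ whose degree is at most that of $P$, whose determinant is a non-zero constant times $u^n$, and which satisfy (2.1) with the same $w_i$ and $\varepsilon$. In the pure case we impose (2.3.1) as well.

These matrices form a variety over $\mathbb F_q$. Let $S$ be an irreducible component over $\bar{\mathbb F}_q$ such that $P\in S(\mathbb C_\infty)$. By 2.3, the matrices $P'(t-\theta)$, $P'\in S(\mathbb C_\infty)$, define a family of abelian t-motives, which are pure in the pure case.

The connected group $\mathbb G_m$ acts by $P'(u)\mapsto P'(cu)$, so it preserves $S$. The set $S(\bar{\mathbb F}_q)$ is Zariski dense in $S_{\mathbb C_\infty}$, and hence so is its translate by $c=1/\theta$. The points of this translate give matrices $P'(-1+t/\theta)$ with $P'$ defined over $\bar{\mathbb F}_q$. By 2.4 they are uniformizable. $\square$

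## 3. Some notations and lemmas.

In this section $F$ is any finite product of finite field extensions of $Q$. Let $Y$ be the corresponding smooth projective curve over $\mathbb F_q$, possibly disconnected. Let $O_F$ be the integral closure of $\mathbb F_q[t]$ in $F$, and put $Y^\circ=\operatorname{Spec}O_F$. For a CM algebra $E$ we write $X$ and $X^\circ$ instead. We denote by $\sigma$ the map $\mathrm{id}\times\mathrm{Frob}_q$ of $Y\times\operatorname{Spec}R$.

**3.1.** Let $L$ be algebraically closed, and let $\mathcal O$ be a valuation ring of $L$ with residue field $\bar{\mathbb F}_q$. We allow $\mathcal O=L=\bar{\mathbb F}_q$. For a divisor $\Delta$ on $Y_L$ and a closed point $y\in Y$, let $[\Delta]_{\mathcal O}(y)$ be the degree of the part of $\Delta$ which reduces to points above $y$. Clearly
$$[\sigma^*\Delta]_{\mathcal O}=[\Delta]_{\mathcal O}.\tag{3.1.1}$$
If $\Delta$ is defined over $\bar{\mathbb F}_q$, this function does not depend on $\mathcal O$, and we write $[\Delta]$.

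Let $\mathcal O(t)\subset L(t)$ be the Gauss valuation ring. The ring of rational functions on $Y_L$ is $L(Y)=F\otimes_QL(t)$. Its subring $F\otimes_Q\mathcal O(t)$ is the product of the Gauss valuation rings of the components of $Y_L$. Any $g\in L(Y)^\times$ becomes a unit of this subring after multiplication by a constant on each component. Since $Y_{\mathcal O}$ is smooth and proper, the divisor of the reduction $\bar g$ is then the reduction of $\operatorname{div}g$.

**3.2.** Let $M$ be a t-motive over $L$ with $F\subset\operatorname{End}^0(M)$. We take the top exterior power of $M(t)$ over $L(Y)$, separately on each component. On a generator, $\tau$ acts by some $g\in L(Y)^\times$. Another generator changes $g$ by a factor $h^{(1)}/h$. By (3.1.1), the function
$$\delta_{\mathcal O}(M)=[\operatorname{div}g]_{\mathcal O}$$
depends only on $M(t)$. For $L=\bar{\mathbb F}_q$ we write $\delta(M)$.

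Suppose that $M$ and the action of $F$ are defined over $\mathbb F_{q^f}$ and that $\pi\in F$. For a generator defined over this field, $gg^{(1)}\cdots g^{(f-1)}$ equals $\pi^{d_y}$ on the component of $y$. So $\delta(M)$ is given by (0.5). If $M$ is abelian, then 2.3(b) shows that
$$\delta(M)(y)<0\quad\text{for all }y\mid\infty.\tag{3.2.1}$$

**Lemma 3.3.** Let $M$ be as in 3.2, of dimension $n$.

(a) There are an effective divisor $D$ of degree $n$ supported above $t=\theta_L$, and a divisor $B$ supported above $t=\infty$, such that $\delta_{\mathcal O}(M)=[D]_{\mathcal O}-[B]$ for all $\mathcal O$.

(b) If $M$ comes from a t-motive over $\mathcal O$ with reduction $\bar M$, then $F$ embeds in $\operatorname{End}^0(\bar M)$ and $\delta_{\mathcal O}(M)=\delta(\bar M)$.

(c) If $L=\mathbb C_\infty$ and $M$ is uniformizable, then $\delta_O(M)=0$.

**Proof.** (a) The module $M'=O_FM\subset M(t)$ is $\tau$-stable, and the linearization of $\tau$ on it is surjective away from $t=\theta_L$. So $M'$ is a t-motive. A change of basis over $L(t)$ does not change $\deg\det\Phi$, so its dimension is $n$.

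The module $M'$ is locally free on $Y_L^\circ$. We extend its top exterior power to a line bundle on $Y_L$. The divisor of $\tau$ on this bundle has the form $D-B$, and it differs from $\operatorname{div}g$ by an element of $(\sigma^*-1)\operatorname{Div}(Y_L)$.

(b) Take a basis $e$ of the model over $\mathcal O$. Then $\Phi\in GL_r(\mathcal O(t))$. The matrix $Z$ of a non-zero element of $F$ satisfies $Z^{(1)}=\Phi Z\Phi^{-1}$. So its Gauss valuation is equal to $q$ times itself, and hence is 0.

Thus $F$ acts on $\mathcal O(t)^re$. The action on the reduction is faithful, because a non-zero idempotent matrix over a local ring has non-zero reduction. The module $\mathcal O(t)^re$ is finitely generated and torsion free, hence free, over each factor of $F\otimes_Q\mathcal O(t)$. For a generator of its top exterior power, $g$ is a unit and $\bar g$ computes $\delta(\bar M)$. We conclude by 3.1.

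(c) Let $\Omega\supset\mathbb T$ be the completion of $\mathbb C_\infty(t)$ for the Gauss norm, and put $H=(M\otimes\mathbb T)^\tau\otimes_{\mathbb F_q[t]}Q$. This is an $F$-module, and $H\otimes_Q\Omega=M\otimes\Omega$ by 1.2.

So the top exterior power has a $\tau$-fixed generator over $F\otimes_Q\Omega$. This means that $g=\psi^{(1)}/\psi$ with $\psi\in(F\otimes_Q\Omega)^\times$. We scale $\psi$ by a constant on each component so that it has Gauss norm 1; this does not change $\operatorname{div}g$. Then $\bar g=\bar\psi^{(1)}/\bar\psi$, and (3.1.1) gives the result. $\square$

**Lemma 3.4.** Let $E$ be a product of fields with $\dim_QE=r$, and let $R$ be a local domain. Suppose that we are given:

- an effective relative divisor $D\subset X_R^\circ$, finite of degree $n$ over $R$, such that the characteristic polynomial of $t$ on its coordinate ring is $(T-\theta_R)^n$;
- a divisor $B$ supported above $\infty$ and defined over a finite subfield of $R$, with $[B](x)>0$ for all $x\mid\infty$;
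- a line bundle $\mathcal L$ on $X_R$ with an isomorphism $\sigma^*\mathcal L(D-B)\cong\mathcal L$.

Then $H^0(X_R^\circ,\mathcal L)$ is a t-motive of rank $r$ and dimension $n$ with CM by $E$, and its geometric fibres are abelian.

**Proof.** The direct image of $\mathcal L$ under $t$ is a vector bundle on $\mathbb P^1_R$. Its restriction to $\mathbb A^1_R$ is free by Horrocks' theorem ([La], Chapter IV). The given isomorphism defines $\tau$. The cokernel of its linearization is $\mathcal L|_D$, so $\det\Phi\in R^\times(t-\theta_R)^n$.

In a geometric fibre, $M_\infty$ is the direct sum of the completions at the points of $X$ above $\infty$. Let $a$ be divisible by $\deg x$ for all $x\mid\infty$. Then $\tau^a$ preserves each summand. At a point above $x$ it lowers the order by $a[B](x)/\deg x>0$. So 2.3(b) holds. $\square$

**Lemma 3.5.** (a) If $\mathcal L$ is a line bundle on $X_{\bar{\mathbb F}_q}$ with an isomorphism $\sigma^*\mathcal L\cong\mathcal L$, then $H^0(X^\circ_{\bar{\mathbb F}_q},\mathcal L)$ has a $\tau$-fixed $\bar{\mathbb F}_q[t]$-basis.

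(b) Two t-motives over $\bar{\mathbb F}_q$ with CM by $E$ and with the same function $\delta$ on $X$ are isogenous.

**Proof.** (a) The sections whose poles are bounded by a multiple of $t^*(\infty)$ form a finite-dimensional space on which $\tau$ is bijective. By Lang's theorem this space has a fixed basis. Taking the union, we get
$$H^0(X^\circ_{\bar{\mathbb F}_q},\mathcal L)=H\otimes\bar{\mathbb F}_q,$$
where $H$ is the module of fixed sections. By faithful flatness, $H$ is an invertible $O_E$-module. In particular it is free over $\mathbb F_q[t]$.

(b) Let $e$ generate $\operatorname{Hom}_{E\otimes\bar{\mathbb F}_q}(M_1(t),M_2(t))$, and let $\tau e=ge$. We have $[\operatorname{div}g]=0$, so $\operatorname{div}g=\Delta-\sigma^*\Delta$ for some divisor $\Delta$. The sheaf of all $he$ with $\operatorname{div}h\ge\Delta$ satisfies the assumption of (a). A generator of $H\otimes Q$ over $E$ is an isomorphism $M_1(t)\to M_2(t)$ commuting with $\tau$. $\square$

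## 4. Lifts with complex multiplication.

Let $J=\operatorname{Pic}^0_{X/\mathbb F_q}$. This abelian variety classifies line bundles of degree 0 on each geometric component of $X$. The map $\sigma^*$ acts on it as the Frobenius endomorphism, so $1-\sigma^*$ is an étale isogeny.

**4.1. Proof of 0.6(2).** As in 3.3(a), we replace $M$ by the isogenous t-motive $O_EM$, which is abelian by 2.3. By 1.3 it is a line bundle on $X_k^\circ$. We extend it to a line bundle $\mathcal L_0$ on $X_k$. Then $\tau$ gives
$$\sigma^*\mathcal L_0(D_0-B)\cong\mathcal L_0,$$
where $D_0$ is effective of degree $n$ and lies above $\zeta$, and $B$ lies above $\infty$. Since $\pi$ commutes with $E$ and with $\tau$, it belongs to $E$. So $[B](x)>0$ for all $x\mid\infty$ by (3.2.1).

First we lift $D_0$. Let $Z\subset\operatorname{Sym}^n(X_k^\circ)\times\mathbb A^1$ be the scheme of pairs $(D,\theta)$ such that the characteristic polynomial of $t$ on $D$ is $(T-\theta)^n$. The map $t:X^\circ\to\mathbb A^1$ is finite and flat. So every geometric point of $D_0$ lifts to a point with $t=\theta$ over a valuation ring of $\overline{k(\theta)}$ above $\theta=\zeta$.

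Hence the $k$-point $(D_0,\zeta)$ lies on an integral closed subscheme of $Z$ on which $\theta$ is transcendental. We take its local ring at this point, henselize, and divide by a minimal prime. We get a henselian local domain $R\supset k[\theta]$ with residue field $k$, and a divisor $D$ over $R$ lifting $D_0$.

Now we lift $\mathcal L_0$. The class of $D-D_0$ in $J(R)$ reduces to 0. By the Hensel lemma there is $\mathcal N\in J(R)$, reducing to 0, such that
$$(1-\sigma^*)\mathcal N=\operatorname{cl}(D-D_0).$$
The ring $R\otimes H^0(X,\mathcal O_X)$ is a product of henselian local rings with finite residue fields, so its Picard and Brauer groups vanish. Therefore $\mathcal N$ is an actual line bundle, and the equality is an isomorphism of line bundles.

The bundle $\mathcal L=\mathcal L_0\otimes\mathcal N$ satisfies $\sigma^*\mathcal L(D-B)\cong\mathcal L$. After multiplication by a constant unit, this isomorphism reduces to the given one. Lemma 3.4 gives the required lift. $\square$

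**4.2. Necessity of (0.7).** Let $M'$ be isogenous to $M$ over a finite extension of $k$, and let $\tilde M$ be a uniformizable CM lift of $M'$ over $R\subset\mathbb C_\infty$. Let $E$ be its CM algebra. Choose a valuation ring $\mathcal O$ of the field $\mathbb C_\infty$ which dominates $R$ and has residue field $\bar{\mathbb F}_q$. Its restriction $v$ to $\bar K$ lies above $\mathfrak p(\theta)$.

By 3.3(b), $E$ embeds in $\operatorname{End}^0(M'_{\bar k})=\operatorname{End}^0(M_{\bar k})$, and by 1.3 it is its own centralizer there. The action of $E$ is defined over a finite field, so some $\pi^m$ commutes with $E$. Hence $F=Q[\pi^m]\subset E$, and $F$ acts on $\tilde M_{\mathbb C_\infty}$.

We apply Lemma 3.3 to this action. It gives
$$\delta=[D]_{\mathcal O}-[B],\qquad 0=[D]_O-[B].$$
The points of $D$ lie above $t=\theta$, so they are homomorphisms $\xi_1,\dots,\xi_n:F\to\bar K$. Subtracting the two equalities, we get (0.7). $\square$

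**4.3. Sufficiency of (0.7).** First we choose the CM algebra. Let $\Sigma$ consist of the places of $F$ above $\mathfrak p$ and $\infty$, together with the places where $\operatorname{End}^0(M)$ ramifies. By weak approximation and Krasner's lemma, each factor of $F$ has a separable extension of degree $d_y$ with only one place above each of its places in $\Sigma$.

By the local-global principle for the Brauer group, this extension splits the corresponding central simple algebra of 1.5. It has the same degree as this algebra, so it embeds in it. We get a CM algebra $E\supset F$ for $M$.

We extend each $\xi_i$ to $E$ and consider $D=\sum\xi_i$ as a divisor on $X_{\bar K}$. Let $B$ be the reduction of $D$ at $\infty$, considered as a divisor defined over $\bar{\mathbb F}_q\subset\bar K$.

If $x$ is the only place of $E$ above $y$, then (0.5) shows that the invariant of $M$ at $x$ is $\delta(y)$. At places not above $\Sigma$ it is zero. So (0.7) becomes the following equality of functions on $X$:
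$$\delta(M)=[D]_v-[B].\tag{4.3.1}$$
In particular $[B](x)>0$ for all $x\mid\infty$.

The divisor $D-B$ has degree 0 on each geometric component. So there is $\mathcal L\in J(\bar K)$ with $\sigma^*\mathcal L(D-B)\cong\mathcal L$. By 3.4 it defines an abelian t-motive $\tilde M$ over $\bar K$ with CM by $E$. The isomorphism is unique up to constants on the components. By Lang's theorem, these constants do not affect the isomorphism class of $\tilde M$.

Since $J$ is proper, the bundle $\mathcal L$ and a suitably scaled isomorphism extend over any valuation ring. We use this at two places.

*At $\infty$.* The module $H^0(X_O^\circ,\mathcal L)$ is free over $O[t]$, as in 3.4, and $\tau$ acts on it by a matrix $\Phi\in M_r(O[t])$. The reduction of $D-B$ is zero. By 3.5(a), $\bar\Phi=U^{(1)}U^{-1}$ for some $U\in GL_r(\bar{\mathbb F}_q[t])$. By 2.4, $\tilde M$ is uniformizable.

*At $v$.* Lemma 3.4 gives a model of $\tilde M$ over the valuation ring of $v$. We identify its residue field with $\bar k$ so that $\theta$ reduces to $\zeta$. The reduction has invariant $[D]_v-[B]$. By (4.3.1) and 3.5(b), it is isogenous to $M_{\bar k}$.

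The model and the action of $E$ descend to the valuation ring of $v$ in a finite extension of $K$. After enlarging this extension, the isogeny is defined over its finite residue field. This proves 0.6(3). $\square$

**4.4. End of the proof.** It remains to prove 0.6(4).

Suppose that each factor of $F$ has only one place above $\infty$. By 3.3(a), $\delta$ takes non-negative integer values above $\mathfrak p$ and vanishes at the other finite places. Fix $v$. Every $y\mid\mathfrak p$ has the form $v(\xi)$, and we take such a $\xi$ with multiplicity $\delta(y)$. The sum of $\delta$ over the places of each factor is zero, so (0.7) holds above $\infty$ as well.

If $M$ is pure, then for $y\mid\infty$ we have
$$\delta(y)=-\frac nr\,r_y,\qquad\text{where}\quad r_y=d_y\,[F_y:\mathbb F_q((1/t))],\quad \sum_{y\mid\infty}r_y=r.$$
Since $\delta(y)$ is an integer, $\gcd(r,n)=1$ implies $r\mid r_y$. So there is only one place above $\infty$, and (0.7) holds.

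Now we give the counterexample. It uses the same quadratic extension as the non-uniformizable example of Anderson and Coleman ([A], 2.2). Let $t=s+s^{-1}$. Let $a$ generate $\mathbb F_{q^3}^\times$, and let $p_a(s)$ be its minimal polynomial over $\mathbb F_q$. Since $q^j+1<q^3-1$ for $0\le j\le2$, we have $p_a(a^{-1})\ne0$. We put $k=\mathbb F_{q^6}$, $\zeta=a+a^{-1}$ and
$$M=k[s^{\pm1}]e_1\oplus k[s^{\pm1}]e_2,\qquad \tau e_1=(s-a)e_2,\qquad\tau e_2=(1-a/s)e_1,$$
where $\tau$ commutes with $s$.

The rank of $M$ over $k[t]$ is 4. The cokernel of $\tau$ has dimension 2 and is killed by $s-a$, which divides $t-\zeta$. So $n=2$ and $N=0$. The map $\tau^2$ multiplies each $e_i$ by a function with simple poles at $s=0$ and $s=\infty$. So $M$ is pure, and hence abelian.

A direct calculation gives
$$\pi=\tau^6=p_a(s)^2/s^3.$$
This function vanishes at $a$ and not at $a^{-1}$, so none of its powers belongs to $Q$. Therefore $k$ is large for $M$, $F=\mathbb F_q(s)$ and $d_y=2$. By (0.5), $\delta$ equals $2$ at the place $p_a$, equals $-1$ at each of the places $s=0$ and $s=\infty$, and vanishes elsewhere.

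There are two homomorphisms $\xi$, given by $s\mapsto\alpha$ and $s\mapsto\alpha^{-1}$, where $\alpha+\alpha^{-1}=\theta$. For any $v$ above $\mathfrak p(\theta)$, exactly one of them induces the place $p_a$. So (0.7) at this place forces $\xi_1=\xi_2$, while (0.7) at the two infinite places forces $\xi_1\ne\xi_2$. Thus (0.7) fails, and Theorem 0.6 is proved. $\square$
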